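# Jung's Theorem and Stability in Information Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner, Virk and Wagner proved that the Jensen–Shannon divergence of two points agrees with their squared Fisher distance up to constant factors. Čech complexes depend on more than pairs, so we extend the comparison to any number of points, with optimal constants. If $k\ge 3$ points have Fisher half-diameter $\mathcal D$, then their relative entropy balls of squared radius $\frac{(k-1)\ln(k-1)}{k-2}\,\mathcal D^2$ have a common point, and no smaller factor works. It follows that Vietoris–Rips complexes for the Fisher metric or the Jensen–Shannon divergence approximate the persistence diagram of the relative entropy. We also prove that this diagram is stable in every degree. The Lipschitz constant does not depend on the ambient dimension and is asymptotically optimal as the degree grows.

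## 1 Introduction

The topology of a collection of probability distributions can be studied by growing a relative entropy ball around each of them and recording how the balls intersect [9]. The relative entropy is not a metric, so the usual arguments for the stability of the resulting persistence diagram do not apply. Nor do the arguments that allow a Čech complex to be replaced by the cheaper Vietoris–Rips complex.

Edelsbrunner, Virk and Wagner [8] therefore consider two substitutes, the Fisher information metric $d_E$ and the square root of the Jensen–Shannon divergence $\mathrm{JS}$. Their main inequality, for points in the positive orthant, is

$$
\tfrac{\ln 2}{4}\, d_E^2(x,y)\;\le\;\mathrm{JS}(x,y)\;\le\;\tfrac14\, d_E^2(x,y). \tag{1}
$$

It shows that the two substitutes have similar diagrams. It does not compare them with the diagram of the relative entropy, which depends on the radii at which three or more balls meet. In Euclidean space, these radii are controlled by Jung's theorem [10]: the squared radius of $k$ points is at most $2(k-1)/k$ times their squared half-diameter. We find the exact counterpart in information space. Its constants are

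$$
c_2=1,\qquad c_k=\frac{(k-1)\ln(k-1)}{k-2}\quad\text{for } k\ge3. \tag{2}
$$

Our contributions are as follows.

- In Section 4, we extend (1) from two points to $k$ points with arbitrary weights. The squared entropy radius is at most $c_k$ times the squared Fisher half-diameter. This is tight for every $k$, in the orthant and in the standard simplex.
- In Section 5, we prove that the persistence diagram of the relative entropy is stable. For this divergence, it answers a question raised in [9] and again in [8].
- Also in Section 5, we bound the error made by using either substitute in place of the relative entropy. We show that both this error and the stability constant must grow with the homological degree.

**Prior work.** Akopyan, Edelsbrunner, Virk and Wagner [1] give tight bounds between the Jensen–Shannon divergence and the squared entropy radius of *two* points. For $k$ points, a bound with $2\ln k+4$ in place of $c_k=\ln k+o(1)$ follows by placing the center at the average and using a standard comparison of relative entropy with Hellinger distance [2].

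Sharp inequalities for $k$ points are known if the points carry *equal weights*. These are the logarithmic Sobolev inequality for the complete graph, due to Diaconis and Saloff-Coste [6], and its Jensen–Shannon analogue, due to Bristiel and Caputo [3]. The radius, however, is a maximum over all weights, and the constant in [6] is unbounded as the smallest weight goes to zero. Dealing with this maximum is the main work of this paper. Our extremal configuration is assembled from the extremal functions in [6].

The order of the arguments in the relative entropy matters. We use the same balls as [8]. For the opposite order, Edelsbrunner and Wagner [9] show that the Čech and Vietoris–Rips filtrations do not interleave.

**Overview.** Section 2 expresses the radius as a maximum over weights. Section 3 proves two inequalities for a single coordinate. Section 4 derives the comparison of radius and diameter. Section 5 turns to persistent homology, and Section 6 lists the remaining gaps.

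## 2 Entropy Radius

We fix the notation and recall the variational description of the radius.

**Divergence and distance.** Write $\mathbb R^n_+$ for the open positive orthant and $\Delta\subseteq\mathbb R^n_+$ for the points whose coordinates add up to $1$. The function $E(x)=\sum_\ell [x_\ell\ln x_\ell-x_\ell]$ generates the *relative entropy*,

$$
D(x\|y)=E(x)-E(y)-\langle\nabla E(y),x-y\rangle=\sum\nolimits_\ell\big[x_\ell\ln\tfrac{x_\ell}{y_\ell}-x_\ell+y_\ell\big].
$$

Every term in this sum is non-negative. The *squared Hellinger distance*, $h(x,y)=\sum_\ell(\sqrt{x_\ell}-\sqrt{y_\ell})^2$, is convex in each argument. With the normalization of [8], the *Fisher metrics* of the orthant and of the simplex are

$$
d_E(x,y)=\sqrt{2h(x,y)},\qquad d_\Delta(x,y)=\sqrt2\,\arccos\sum\nolimits_\ell\sqrt{x_\ell y_\ell}.
$$

For $x,y\in\Delta$, they are the lengths of a chord and of its circular arc, and the angle is less than $\pi/2$. Hence

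$$
d_E\;\le\; d_\Delta\;\le\;\tfrac{\pi}{\sqrt8}\,d_E, \tag{3}
$$

and $d_\Delta/d_E\to1$ as $d_E\to0$.

**Radius and weights.** From now on, $x_1,\dots,x_k$ denote points, and $x_{j\ell}$ is the $\ell$-th coordinate of $x_j$. For $Q=\{x_1,\dots,x_k\}$, define the *entropy radius* and the *Fisher half-diameter* by

$$
\mathcal R(Q)^2=\inf_{z}\max_j D(x_j\|z),\qquad \mathcal D(Q)=\tfrac12\max_{i,j}d_E(x_i,x_j).
$$

For $Q\subseteq\Delta$, define $\mathcal D_\Delta(Q)$ in the same way from $d_\Delta$. Thus $\mathcal R(Q)$ is the smallest $r$ at which the balls $\{z\mid D(x_j\|z)\le r^2\}$ meet.

*Weights* are numbers $\lambda_j\ge0$ with sum $1$. They define $z_\lambda=\sum_j\lambda_jx_j$ and the *weighted Jensen–Shannon divergence*,

$$
\mathrm{JS}_\lambda(Q)=\sum\nolimits_j\lambda_jD(x_j\|z_\lambda)=\sum\nolimits_j\lambda_jE(x_j)-E(z_\lambda).
$$

For two points with equal weights, this is $\mathrm{JS}(x_1,x_2)$. Expanding the definitions gives, for every $z$,

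$$
\sum\nolimits_j\lambda_jD(x_j\|z)=\mathrm{JS}_\lambda(Q)+D(z_\lambda\|z). \tag{4}
$$

The following lemma is the classical characterization of channel capacity [5]; see [7] for a geometric treatment.

**Lemma 1 (Optimal Weights).** *We have $\mathcal R(Q)^2=\max_\lambda \mathrm{JS}_\lambda(Q)$. If $\lambda$ attains the maximum, then $D(x_j\|z_\lambda)\le\mathcal R(Q)^2$ for all $j$, with equality whenever $\lambda_j>0$.*

*Proof.* By (4), $\mathcal R(Q)^2\ge\mathrm{JS}_\lambda(Q)$ for all weights. As we move $\lambda$ toward the $j$-th unit vector, the derivative of $\mathrm{JS}_\lambda(Q)$ is $D(x_j\|z_\lambda)-\mathrm{JS}_\lambda(Q)$. At a maximum, these $k$ numbers are non-positive, which gives $\mathcal R(Q)^2\le\mathrm{JS}_\lambda(Q)$. Their weighted average is zero, so they vanish whenever $\lambda_j>0$. ∎

**Remark 1.** If $Q\subseteq\Delta$, then $z_\lambda\in\Delta$, so restricting the center to $\Delta$ does not change the radius. In this case, $\mathcal R(Q)^2$ is the capacity, in nats, of the channel with rows $x_1,\dots,x_k$.

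## 3 Entropy, Variance, and Width

Both $\mathrm{JS}_\lambda$ and $h$ are sums over the coordinates, so we first study a single coordinate. Throughout this section, $k\ge3$, the weights are positive, and $f_1,\dots,f_k$ are positive numbers. Writing $\mathbb E$ for the weighted average, the divergence of the numbers $f_j^2$ is

$$
\mathrm{Ent}(f^2)=\mathbb E[f^2\ln f^2]-\mathbb E[f^2]\ln\mathbb E[f^2].
$$

**Two values.** We use the two-point logarithmic Sobolev inequality [6, Theorem A.2]. If a random variable $g$ takes the positive values $a$ and $b$ with probabilities $1-q$ and $q$, then

$$
\mathrm{Ent}(g^2)\le\Lambda\big(q(1-q)\big)\,(b-a)^2,\qquad\text{where}\quad \Lambda\big(q(1-q)\big)=q(1-q)\,\frac{\ln(1-q)-\ln q}{1-2q}, \tag{5}
$$

and $\Lambda(\frac14)=\frac12$. Set $t=q(1-q)$ and $y=1-4t=(1-2q)^2$. The power series of the logarithm gives

$$
\begin{aligned}
\Lambda(t)&=(1-y)\sum_{i\ge0}\frac12\cdot\frac{y^i}{2i+1}\;=\;\frac12-\sum_{i\ge1}\frac{y^i}{4i^2-1},\\
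t\Lambda'(t)&=(1-y)\sum_{i\ge0}\frac{i+1}{2i+3}\cdot\frac{y^i}{2i+1}.
\end{aligned}
$$

The first line shows that $\Lambda$ is concave on $(0,\frac14]$ and at most $\frac12$. Since $\frac13\le\frac{i+1}{2i+3}\le\frac12$, we also have

$$
\tfrac23\Lambda(t)\le t\Lambda'(t)\le\Lambda(t). \tag{6}
$$

**Width.** Let $m=\mathbb E[f]$ and $\sigma^2=\mathbb E[(f-m)^2]$. Assuming $\sigma>0$, set $\tau=\mathbb E[(f-m)^3]/\sigma^2$ and

$$
P(s)=(s-m)^2-\tau(s-m)-\sigma^2 .
$$

By construction,

$$
\mathbb E[P(f)]=\mathbb E[fP(f)]=0. \tag{7}
$$

The roots $a<m<b$ of $P$ are the nodes of the two-point Gauss quadrature for the distribution of $f$. We call their distance,

$$
w=b-a=\sqrt{\tau^2+4\sigma^2},
$$

the *width* of $f$. If $\sigma=0$, we set $w=0$, and the next two lemmas are trivial. The first one uses the classical comparison of a distribution with its Gauss quadrature [11].

**Lemma 2 (Entropy vs. Width).** *There are constants $A,B\ge0$, depending only on $k$, such that*

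$$
\mathrm{Ent}(f^2)\le A\sigma^2+Bw^2,\qquad \tfrac{k-1}{k}A+kB=c_k,\qquad B\le\tfrac{k-1}{2k^2}A .
$$

*Proof.* By (7), $\mathbb E[(f-a)(f-b)^2]=0$. If $a\le0$, this forces $f_j=b$ for all $j$, contradicting $\sigma>0$. Hence $a>0$.

Let $g$ be the random variable with values $a$ and $b$ and mean $m$, and let $q$ be the probability of $b$. Dividing by $P$ and using (7), we get $\mathbb E[T(f)]=\mathbb E[T(g)]$ for every polynomial $T$ of degree at most $3$. In particular, $\mathbb E[f^2]=\mathbb E[g^2]$ and $\sigma^2=q(1-q)w^2$.

Now let $T$ be the cubic that agrees with $\varphi(s)=s^2\ln s^2$ in value and in first derivative at $a$ and at $b$. The error formula of Hermite interpolation gives $\varphi(s)-T(s)=\varphi^{(4)}(\xi)P(s)^2/24$ for some $\xi>0$. Since $\varphi^{(4)}(\xi)=-4/\xi^2<0$, we have $\varphi\le T$ on the positive reals. Therefore

$$
\mathbb E[\varphi(f)]\le\mathbb E[T(f)]=\mathbb E[T(g)]=\mathbb E[\varphi(g)].
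$$

Together with (5), this implies $\mathrm{Ent}(f^2)\le\mathrm{Ent}(g^2)\le w^2\Lambda(\sigma^2/w^2)$.

Finally, let $At+B$ be the tangent of $\Lambda$ at $t_0=(k-1)/k^2$, which corresponds to $q=1/k$. Concavity gives the first claim. The second is $k(At_0+B)=k\Lambda(t_0)=c_k$. By (6), $B=\Lambda(t_0)-At_0$ lies between $0$ and $At_0/2$, which is the third. ∎

**Width and pairwise differences.** We measure the imbalance of the weights by

$$
\chi=\sum\nolimits_j\frac{(1-k\lambda_j)^2}{\lambda_j}.
$$

The next proof is in the spirit of eigenvalue bounds by traces [13].

**Lemma 3 (Width vs. Differences).** *The width satisfies*

$$
w^2\le\frac1{k-1}\sum_{i<j}(f_i-f_j)^2+\frac{\chi\,\sigma^2}{2(k-1)(k-2)} .
$$

*Proof.* Equip $\mathbb R^k$ with the scalar product $\langle u,v\rangle=\mathbb E[uv]$. Set

$$
u_j=f_j-m-\tfrac\tau2,\qquad r_j=P(f_j)=u_j^2-\tfrac{w^2}{4},\qquad \Pi=\mathbb E[r^2]/\sigma^2 .
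$$

The vectors $v_1=(1,\dots,1)$ and $v_2=(f-m)/\sigma$ are orthonormal, and $r$ is orthogonal to both by (7). Let $M$ be the self-adjoint operator that multiplies the $j$-th coordinate by $u_j$. Then

$$
Mv_1=-\tfrac\tau2v_1+\sigma v_2,\qquad Mv_2=\sigma v_1+\tfrac\tau2v_2+\tfrac r\sigma .
$$

Complete $v_1,v_2$ to an orthonormal basis. In this basis, the matrix of $M$ is symmetric, with trace $\sum u_j$ and squared Frobenius norm $\sum u_j^2$. Its upper left $2\times2$ block has trace $0$ and squared norm $w^2/2$. Its two off-diagonal blocks have squared norm $\Pi$ each. Applying the Cauchy–Schwarz inequality to the $k-2$ diagonal entries of the remaining block gives

$$
\Big(\sum u_j\Big)^2\le(k-2)\Big(\sum u_j^2-\tfrac{w^2}2-2\Pi\Big).
$$

Since $\sum u_j^2=kw^2/4+\sum r_j$, it follows that

$$
\sum_{i<j}(f_i-f_j)^2=k\sum u_j^2-\Big(\sum u_j\Big)^2\ge(k-1)w^2+2\sum r_j+2(k-2)\Pi .
$$

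By (7) and the Cauchy–Schwarz inequality,

$$
\sum r_j=\sum(1-k\lambda_j)r_j\ge-\sigma\sqrt{\chi\Pi}.
$$

Minimizing over $\Pi$, we get $2\sum r_j+2(k-2)\Pi\ge-\chi\sigma^2/(2(k-2))$, which proves the claim. ∎

## 4 Radius and Diameter

The two lemmas suffice if none of the optimal weights is much smaller than $1/k$. Otherwise, we remove a point of small weight and use induction.

**Removing a point.** The next lemma bounds the cost of this step.

**Lemma 4 (Light Point).** *For $x,y\in\mathbb R^n_+$ and $0\le\varepsilon\le\frac16$,*

$$
D\big(y\,\|\,(1-\varepsilon)y+\varepsilon x\big)\le\frac{2\varepsilon}{2-\varepsilon}\,h(x,y).
$$

*Proof.* Both sides are sums over the coordinates and homogeneous of degree $1$. We may thus assume $n=1$, $y=1$, $x=t^2$ with $t>0$, and $\varepsilon>0$. The left side is $s-\ln(1+s)$, with $s=\varepsilon(t^2-1)$.

If $s\ge0$, we use $\ln(1+s)\ge2s/(2+s)$ and the Cauchy–Schwarz inequality to get

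$$
s-\ln(1+s)\le\frac{s^2}{2+s}=\frac{\varepsilon^2(t+1)^2(t-1)^2}{\varepsilon t^2+(2-\varepsilon)}\le\varepsilon^2\Big(\frac1\varepsilon+\frac1{2-\varepsilon}\Big)(t-1)^2=\frac{2\varepsilon}{2-\varepsilon}(t-1)^2 .
$$

If $s<0$, then $t<1$ and $s>-\varepsilon$, so

$$
s-\ln(1+s)\le\frac{s^2}{2(1+s)}\le\frac{2\varepsilon^2}{1-\varepsilon}(t-1)^2\le\varepsilon(t-1)^2 .
$$

Since $\varepsilon\le2\varepsilon/(2-\varepsilon)$, the claim holds in both cases. ∎

**Entropy radius versus Fisher metric.** We can now prove the main result. Its lower bounds come directly from (1), and the work is in the upper bounds.

**Theorem 5 (Entropy Radius vs. Fisher Diameter).** *Let $k\ge2$ and let $Q$ be a non-empty set of at most $k$ points. Then*

$$
\ln2\cdot\mathcal D(Q)^2\;\le\;\mathcal R(Q)^2\;\le\;c_k\,\mathcal D(Q)^2\qquad\text{for } Q\subseteq\mathbb R^n_+, \tag{8}
$$

$$
\tfrac{8\ln2}{\pi^2}\,\mathcal D_\Delta(Q)^2\;\le\;\mathcal R(Q)^2\;\le\;c_k\,\mathcal D_\Delta(Q)^2\qquad\text{for } Q\subseteq\Delta. \tag{9}
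$$

*For every $k$ and every $n\ge k+1$, none of the four constants can be improved.*

*Proof.* By Lemma 1, $\mathcal R(Q)^2\ge\mathrm{JS}(x,y)$ for all $x,y\in Q$. So (1) gives the lower bound in (8). By (3), (8) implies (9).

Set $H=\max_{i,j}h(x_i,x_j)=2\mathcal D(Q)^2$, and let $\lambda$ be optimal weights. We prove $\mathcal R(Q)^2\le c_kH/2$ by induction on $k$. For $k=2$, this follows by summing (5) over the coordinates, because $\Lambda\le\frac12$. For $k\ge3$, set

$$
\varepsilon_k=\frac{k-1}{4k(k-2)}\le\frac16 .
$$

We will use

$$
c_k-c_{k-1}\ge\frac{4\varepsilon_k}{2-\varepsilon_k}=\frac{4\kappa}{8\kappa^2-\kappa-8},\qquad\text{where } \kappa=k-1. \tag{10}
$$

For $k=3$, this says $2\ln2-1=0.386\ldots\ge\frac4{11}$. For $k\ge4$, write $c_k=c(\kappa)$ with $c(s)=s\ln s/(s-1)$. Since $\ln s\le(s-1)/\sqrt s$ for $s\ge1$,

$$
c'(s)=\frac{s-1-\ln s}{(s-1)^2}\ge\frac1{s+\sqrt s}.
$$

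Hence $c_k-c_{k-1}\ge1/(\kappa+\sqrt\kappa)$. This implies (10) because $4/\sqrt\kappa+1/\kappa+8/\kappa^2\le4$ for $\kappa\ge3$. In particular, $c_k$ is increasing, so we may assume that $Q$ has exactly $k$ points.

*Case 1: some weight is less than $\varepsilon_k$.* Say $\lambda_k=\varepsilon<\varepsilon_k$. Give the points of $Q'=\{x_1,\dots,x_{k-1}\}$ the weights $\lambda_j'=\lambda_j/(1-\varepsilon)$, and let $y$ be their weighted average. Then $z_\lambda=(1-\varepsilon)y+\varepsilon x_k$. By Lemma 1 and (4),

$$
\mathcal R(Q)^2=\sum_{j<k}\lambda'_jD(x_j\|z_\lambda)=\mathrm{JS}_{\lambda'}(Q')+D(y\|z_\lambda).
$$

By Lemma 1 and induction, the first term on the right is at most $c_{k-1}H/2$. Convexity gives $h(x_k,y)\le H$. So by Lemma 4 and (10), the second term is at most

$$
\frac{2\varepsilon_k}{2-\varepsilon_k}H\le\frac{c_k-c_{k-1}}2H .
$$

Adding the two bounds proves the claim in this case.

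*Case 2: all weights are at least $\varepsilon_k$.* Set $\delta=\sum_j(\lambda_j-\frac1k)^2$ and note that

$$
\chi\le\frac{k^2\delta}{\varepsilon_k}=\frac{4k^3(k-2)}{k-1}\,\delta .
$$

Let $\sigma_\ell^2$ and $w_\ell$ be the variance and the width of the numbers $f_j=\sqrt{x_{j\ell}}$. The variances satisfy

$$
\sum_\ell\sigma_\ell^2=\sum_{i<j}\lambda_i\lambda_jh(x_i,x_j)\le\Big(1-\sum_j\lambda_j^2\Big)\frac H2=\Big(\frac{k-1}k-\delta\Big)\frac H2 .
$$

Summing Lemma 3 over the coordinates gives

$$
\sum_\ell w_\ell^2\le\frac k2H+\frac{\chi}{2(k-1)(k-2)}\cdot\frac{k-1}{2k}H\le\Big(k+\frac{2k^2}{k-1}\delta\Big)\frac H2 .
$$

Imbalance thus lowers our bound on the variances and raises our bound on the widths. By Lemma 2, the first effect dominates:

$$
\mathcal R(Q)^2=\mathrm{JS}_\lambda(Q)\le\Big[\frac{k-1}kA+kB-\delta\Big(A-\frac{2k^2}{k-1}B\Big)\Big]\frac H2\le c_k\frac H2 .
$$

This completes the induction.

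*Tightness.* For $k\ge3$, consider the points $x_1,\dots,x_k\in\mathbb R^k_+$ with

$$
x_{jj}=(k-1)^2,\qquad x_{j\ell}=1\quad\text{for }\ell\ne j. \tag{11}
$$

Their half-diameter is $k-2$, and all coordinates of their average equal $k-1$. With equal weights,

$$
\mathrm{JS}_\lambda=(k-1)(k-2)\ln(k-1)=c_k(k-2)^2,
$$

so the upper bound in (8) is attained. Appending the same coordinates to all points changes neither $\mathcal R$ nor $\mathcal D$. For (9), multiply the points by a small $t>0$ and append common coordinates to place them in $\Delta$. Both $\mathcal R^2$ and $\mathcal D^2$ are multiplied by $t$, and $\mathcal D_\Delta/\mathcal D\to1$ as $t\to0$. For $k=2$, let one point of $\Delta$ approach another. Then $4\,\mathrm{JS}/d_E^2\to1$, as shown in [8].

For the lower bounds, let two points of $\Delta$ approach distinct vertices of $\Delta$. Using their midpoint as center, we see that $\mathcal R^2\le\ln2$. At the same time, $\mathcal D^2\to1$ and $\mathcal D_\Delta^2\to\pi^2/8$. ∎

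**Remark 2.** By Lemma 1, the upper bound in (8) says that $4\,\mathrm{JS}_\lambda(Q)\le c_k\max_{i,j} d_E^2(x_i,x_j)$ for all weights. The right inequality in (1) is the case of two points with equal weights.

**Remark 3.** For pairs in $\Delta$, the March 2019 arXiv version of [8] states $d_\Delta^2\le\frac{\sqrt2\pi}{\ln2}\mathrm{JS}$. The factor $\pi/\sqrt8$ in (3) needs to be squared here. The correct constant is $\frac{\pi^2}{2\ln2}$, and the last example in the proof shows that it is tight.

**Remark 4.** Entropy balls are convex [8]. By Helly's theorem, $\mathcal R(Q)$ is the radius of a subset of at most $n+1$ points, or at most $n$ points if $Q\subseteq\Delta$. So the upper bounds hold for all finite sets with $c_{n+1}$ in the orthant and $c_n$ in the simplex.

**Entropy radius versus Jensen–Shannon divergence.** Write $\mathcal J(Q)^2=\max_{x,y\in Q}\mathrm{JS}(x,y)$.

**Corollary 6 (Entropy Radius vs. Jensen–Shannon Diameter).** *Every non-empty set $Q\subseteq\mathbb R^n_+$ of at most $k$ points satisfies*

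$$
\mathcal J(Q)^2\le\mathcal R(Q)^2\le\frac{c_k}{\ln2}\,\mathcal J(Q)^2 .
$$

*For $n\ge k$, the optimal constant on the right is at least $\log_2k$, which differs from $c_k/\ln2$ by $O(\ln k/k)$.*

*Proof.* The inequalities follow from Lemma 1, (1) and (8). If the points approach $k$ distinct vertices of $\Delta$, then $\mathcal J^2\le\ln2$, while $\mathrm{JS}_\lambda\to\ln k$ for equal weights. ∎

## 5 Persistence in Information Space

For a finite set $X\subseteq\mathbb R^n_+$, let $C_r(X)$ be the complex of subsets with $\mathcal R\le r$, and let $V_r(X)$ be the complex of subsets with $\mathcal D\le r$. The first is the Čech complex of the entropy balls, which has the homotopy type of their union [9]. The second is the Vietoris–Rips complex of the Fisher metric. We take homology with coefficients in a field and write $\mathrm{Dgm}_p(X)$ for the degree-$p$ persistence diagram of the filtration $C_r(X)$.

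We use two standard facts. Homology in degree $p$ depends only on the simplices with at most $p+2$ vertices. If two monotonic functions on a finite complex differ by at most $\varepsilon$, then the bottleneck distance $W_\infty$ between their diagrams is at most $\varepsilon$ [4].

**Stability.** Although the relative entropy has no triangle inequality, the radius is a Lipschitz function of the points.

**Lemma 7 (Lipschitz Radius).** *Let $x_j,y_j\in\mathbb R^n_+$ satisfy $d_E(x_j,y_j)\le\varepsilon$ for $1\le j\le k$, with repeated points allowed. Then*

$$
\big|\mathcal R(\{x_1,\dots,x_k\})-\mathcal R(\{y_1,\dots,y_k\})\big|\le\varepsilon\sqrt{1+\tfrac12\ln k}.
$$

*Proof.* We first note that for $N\ge1$ and $0<s\le N$,

$$
s\ln^2s\le(2+\ln N)(s\ln s-s+1). \tag{12}
$$

For $s\le1$, the function $2(s\ln s-s+1)-s\ln^2s$ has derivative $-\ln^2s$ and vanishes at $1$, so it is non-negative. For $s\ge1$, we have

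$$
(2+\ln s)(s\ln s-s+1)-s\ln^2s=(s+1)\ln s-2(s-1)\ge0 .
$$

By Lemma 1, it suffices to prove the claimed bound for $\sqrt{\mathrm{JS}_\lambda}$ with fixed weights. Dropping the points of weight zero, we may assume that all weights are positive. Let $f_{j\ell}(t)=(1-t)\sqrt{x_{j\ell}}+t\sqrt{y_{j\ell}}$ for $0\le t\le1$, so that $\sum_\ell\dot f_{j\ell}^2\le\varepsilon^2/2$.

Consider the moving points with coordinates $f_{j\ell}(t)^2$. Let $z$ be their weighted average, $D_j$ the relative entropy from the $j$-th point to $z$, and $J(t)=\sum_j\lambda_jD_j$. With $s_{j\ell}=f_{j\ell}^2/z_\ell$, differentiation gives

$$
J'=2\sum\nolimits_j\lambda_j\sum\nolimits_\ell\dot f_{j\ell}\,f_{j\ell}\ln s_{j\ell}.
$$

Since $s_{j\ell}\le1/\lambda_j$, (12) implies $\sum_\ell f_{j\ell}^2\ln^2s_{j\ell}\le(2+\ln\frac1{\lambda_j})D_j$. We apply the Cauchy–Schwarz inequality twice and use $\sum_j\lambda_j\ln\frac1{\lambda_j}\le\ln k$ to get

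$$
|J'|\le\sqrt2\,\varepsilon\sum\nolimits_j\lambda_j\sqrt{\big(2+\ln\tfrac1{\lambda_j}\big)D_j}\le\sqrt2\,\varepsilon\sqrt{(2+\ln k)\,J}.
$$

For every $\eta>0$, the derivative of $\sqrt{J+\eta}$ is therefore at most $\varepsilon\sqrt{1+\frac12\ln k}$ in absolute value. Integrating and letting $\eta\to0$ proves the claim. ∎

To pass from simplices to diagrams, we pull both filtrations back to a common complex, as in [12].

**Theorem 8 (Stability for Relative Entropy).** *Let $X,Y\subseteq\mathbb R^n_+$ be finite sets with Hausdorff distance $\varepsilon$ under $d_E$. For every $p\ge0$,*

$$
W_\infty\big(\mathrm{Dgm}_p(X),\mathrm{Dgm}_p(Y)\big)\le\varepsilon\sqrt{1+\tfrac12\ln(p+2)} .
$$

*Proof.* Let $Z$ be the set of pairs $(x,y)\in X\times Y$ with $d_E(x,y)\le\varepsilon$. Both projections, $\pi_X$ and $\pi_Y$, are surjective. On the full simplex with vertex set $Z$, define $F(S)=\mathcal R(\pi_XS)$ and $G(S)=\mathcal R(\pi_YS)$.

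Fix a section $\iota\colon X\to Z$ of $\pi_X$. Since $S\cup\iota\pi_XS$ has the same projection as $S$, the map $\iota\pi_X$ is contiguous to the identity on every sublevel set of $F$. Hence $\pi_X$ induces an isomorphism of persistence modules, and $F$ has the diagram $\mathrm{Dgm}_p(X)$. In the same way, $G$ has the diagram $\mathrm{Dgm}_p(Y)$. By Lemma 7, $F$ and $G$ differ by at most the claimed amount on all simplices with at most $p+2$ vertices. ∎

**Remark 5.** We have $d_E\le d_\Delta$ and $d_E^2\le\frac4{\ln2}\mathrm{JS}$. Furthermore, $s\ln s-s+1\ge(\sqrt s-1)^2$ gives $d_E^2(x,y)\le2D(x\|y)$. The perturbation in Theorem 8 may thus be measured with any of these quantities, including the relative entropy in either direction.

**Approximation.** We compare the diagrams on a logarithmic scale, on which the vertices enter all filtrations at $-\infty$.

**Theorem 9 (Approximation of Relative Entropy).** *Let $X\subseteq\mathbb R^n_+$ be finite, $p\ge0$, and $k=p+2$. Let $\mathcal F$ be one of the functions in the table, assuming $X\subseteq\Delta$ if $\mathcal F=\mathcal D_\Delta$. Then the degree-$p$ diagrams of $\ln\mathcal R$ and of $\ln\mathcal F+\frac14\ln(\alpha\beta)$ have bottleneck distance at most $\frac14\ln(\beta/\alpha)$.*

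| $\mathcal F$ | $\alpha$ | $\beta$ | bound for $p=0$ | for $p=1$ | for $p=2$ |
|---|---|---|---|---|---|
| $\mathcal D$ | $\ln2$ | $c_k$ | $0.091\ldots$ | $0.173\ldots$ | $0.216\ldots$ |
| $\mathcal D_\Delta$ | $8\ln2/\pi^2$ | $c_k$ | $0.144\ldots$ | $0.225\ldots$ | $0.269\ldots$ |
| $\mathcal J$ | $1$ | $c_k/\ln2$ | $0.091\ldots$ | $0.173\ldots$ | $0.216\ldots$ |

*Proof.* By Theorem 5 and Corollary 6, $\alpha\mathcal F^2\le\mathcal R^2\le\beta\mathcal F^2$ on all simplices with at most $k$ vertices. After taking logarithms, the two functions differ by at most $\frac14\ln(\beta/\alpha)$ on these simplices. ∎

**Dependence on the degree.** Tightness for a single simplex does not by itself imply tightness for diagrams, since the affected homology classes could all be short-lived. We therefore construct long-lived examples. Theorem 5 shows that $H_p(V_r)\to H_p(V_{br})$ factors through $H_p(C_{ar})$ for $a^2=c_{p+2}$ and $b^2=c_{p+2}/\ln2$.

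**Theorem 10 (Growth with Degree).** *Let $p\ge2$.*

1. *Suppose $a>0$ and $b\ge1$ are such that $H_p(V_r(X))\to H_p(V_{br}(X))$ factors through $H_p(C_{ar}(X))$ for all $n$, all finite $X\subseteq\mathbb R^n_+$, and all $r>0$. Then $a^2\ge c_{p+1}$.*
2. *Theorem 8 does not hold in all dimensions with a factor smaller than $\sqrt{\frac12\ln(p+1)}$.*

*Proof.* Fix $0<\gamma<\Gamma$. Taking square roots of the coordinates identifies $(\mathbb R_+^{p+1},d_E)$ with a Euclidean orthant, up to scale. In this orthant, choose a round $p$-sphere of radius larger than $2\Gamma$. Let $Y$ be the vertex set of an inscribed simplicial polytope that contains the center in its interior and whose edges have length at most $2\gamma$.

The boundary of the polytope is a $p$-cycle in $V_\gamma(Y)$. The convex hull of every simplex in $V_\Gamma(Y)$ misses the center, so this cycle does not bound in $V_\Gamma(Y)$. Hence

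$$
H_p(V_\gamma(Y))\to H_p(V_\Gamma(Y))\quad\text{is non-zero.} \tag{13}
$$

Set $k=p+1$. In both parts, we append one new coordinate for each point of $Y$.

For the first part, let $r^2=(k-2)^2+\gamma^2$ and take $\Gamma\ge br$. Obtain $X$ by giving each point the value $(k-1)^2$ in its own new coordinate and $1$ in the other new coordinates. This adds $(k-2)^2$ to the squared half-diameter of every edge. Hence $V_r(X)=V_\gamma(Y)$ and $V_{br}(X)\subseteq V_\Gamma(Y)$. By (13) and the assumption, $H_p(C_{ar}(X))\ne0$, so $C_{ar}(X)$ contains a simplex with $k$ vertices. Restricted to their own $k$ new coordinates, these vertices form the configuration (11). Deleting coordinates does not increase the radius, so $a^2r^2\ge c_k(k-2)^2$. Now let $\gamma\to0$.

For the second part, obtain $Y'$ from $Y$ by setting all new coordinates to $\eta>0$. Obtain $X$ from $Y'$ by adding $\frac12$ to each point's own new coordinate. The Hausdorff distance between $X$ and $Y'$ is at most $1$. By (13) and Theorem 5, if $\Gamma$ is large, then $\mathrm{Dgm}_p(Y')$ contains a point with birth at most $\gamma\sqrt{c_{p+2}}$ and death at least $\Gamma\sqrt{\ln2}$.

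On the other hand, equal weights on any $k$ points of $X$ show that their squared radius is at least $\frac12\ln k-o(1)$ as $\eta\to0$. All births in $\mathrm{Dgm}_p(X)$ are therefore at least $\sqrt{\frac12\ln k}-o(1)$. For large $\Gamma$, the long-lived point of $\mathrm{Dgm}_p(Y')$ is far from the diagonal. So the bottleneck distance is at least $\sqrt{\frac12\ln k}-o(1)-\gamma\sqrt{c_{p+2}}$. Now let $\eta\to0$ and $\gamma\to0$. ∎

## 6 Discussion

Theorem 5 determines how far the entropy radius of $k$ points can deviate from their Fisher half-diameter. Together with the results of Section 5, it has two practical consequences.

- A Vietoris–Rips diagram for the Fisher metric or the Jensen–Shannon divergence approximates the diagram of the relative entropy, with an error that depends only on the degree. After rescaling, the error in degree $1$ is a factor of at most $2^{1/4}$ for $\mathcal D$ and for $\mathcal J$.
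- The diagram of the relative entropy is stable uniformly over the simplex, even for data arbitrarily close to its boundary.

The constants in Theorem 5 are exact, but the upper bounds in Corollary 6 and Theorems 8 and 9 are only known to be asymptotically tight at best. The following questions remain.

- Is the optimal constant in Corollary 6 equal to $\log_2k$ for all $k\ge3$? The corresponding statement for equal weights is a theorem of Bristiel and Caputo [3].
- What are the exact constants for diagrams in degree $p\ge2$? The squared expansion factor lies between $c_{p+1}$ and $c_{p+2}$. The squared stability constant lies between $\frac12\ln(p+1)$ and $1+\frac12\ln(p+2)$.
- Which other Bregman divergences have stable diagrams? Our proof uses properties specific to the Shannon entropy.

## References

1. A. Akopyan, H. Edelsbrunner, Ž. Virk and H. Wagner. Tight bounds between the Jensen–Shannon divergence and the minmax divergence. *Entropy* 27 (2025), 854.
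2. L. Birgé and P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli* 4 (1998), 329–375.
3. A. Bristiel and P. Caputo. Entropy inequalities for random walks and permutations. arXiv:2109.06009.
4. D. Cohen-Steiner, H. Edelsbrunner and J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37 (2007), 103–120.
5. I. Csiszár and J. Körner. *Information Theory: Coding Theorems for Discrete Memoryless Systems.* Second edition, Cambridge University Press, 2011.
6. P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6 (1996), 695–750.
7. H. Edelsbrunner, Ž. Virk and H. Wagner. Smallest enclosing spheres and Chernoff points in Bregman geometry. In *Proc. 34th Sympos. Comput. Geom.*, 2018.
8. H. Edelsbrunner, Ž. Virk and H. Wagner. Topological data analysis in information space. arXiv:1903.08510; *J. Comput. Geom.* 11(2) (2020), 162–182.
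9. H. Edelsbrunner and H. Wagner. Topological data analysis with Bregman divergences. arXiv:1607.06274.
10. H. Jung. Über die kleinste Kugel, die eine räumliche Figur einschliesst. *J. Reine Angew. Math.* 123 (1901), 241–257.
11. S. Karlin and W. J. Studden. *Tchebycheff Systems: With Applications in Analysis and Statistics.* Interscience, 1966.
12. F. Mémoli. A distance between filtered spaces via tripods. arXiv:1704.03965.
13. H. Wolkowicz and G. P. H. Styan. Bounds for eigenvalues using traces. *Linear Algebra Appl.* 29 (1980), 471–506.
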